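\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\begin{document}

\title{A Short Hardness Proof for\\ Upward Partitioned Book Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Suppose that each edge of a directed acyclic graph has been assigned to one
of $k$ pages. Is there a topological order in which no two edges of the same
page cross? Akitaya, Demaine, Hesterberg, and Liu proved this question
NP-complete for every $k\ge3$. We give a short proof, directly from
\textsc{Betweenness}. The graph consists of the square of a path, one more
path per element, and two more vertices per triple. The same argument extends
to the case in which every page is a matching, where it lowers the number of
pages needed for hardness from four to three.
\end{abstract}

\section{Introduction}

\textbf{Book Embeddings.}
A \emph{book embedding}~\cite{BK79} arranges the vertices of a graph along a
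line, the \emph{spine}, and distributes the edges among half-planes, the
\emph{pages}, so that no page contains a crossing.

\textbf{Directed Graphs.}
For a directed acyclic graph (DAG), the embedding is \emph{upward} if all
edges point forward along the spine~\cite{HPT99}. Whether such an embedding
exists can be decided in linear time for one page~\cite{HP99}. The question
is NP-complete for two pages~\cite{BDF23} and for any larger
number~\cite{BDD19}.

\textbf{Partitioned Problem.}
Here the page of every edge is part of the input, and only the order of the
vertices is sought. For undirected graphs this is NP-complete from three
pages on~\cite{ALN15}. Akitaya, Demaine, Hesterberg, and Liu~\cite{ADHL17}
proved that the upward version is NP-complete for $k\ge3$ pages. They also
treated the case in which each page is a matching, which arises from
Edmonds's map folding problem. They showed it to be solvable in linear time
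for $k=2$ and NP-complete for $k\ge4$, and left $k=3$ open.

Da Lozzo, Frati, and Rutter~\cite{DFR26} have since shown that the upward
problem with unrestricted pages is NP-complete for $k=2$, which gives a
second proof for $k\ge3$. That proof rests on two substantial theorems: their
characterization of the upward embeddings that can be realized on two
prescribed pages, and the NP-hardness of upward planarity
testing~\cite{GT01}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
Pages & $k=2$ & $k=3$ & $k\ge4$\\ \hline
Unrestricted & NP-complete \cite{DFR26} & NP-complete \cite{ADHL17}
  & NP-complete \cite{ADHL17}\\
 & & Theorem~\ref{thm:main} & Theorem~\ref{thm:main}\\ \hline
Matchings & linear time \cite{ADHL17} & \textbf{NP-complete}
  & NP-complete \cite{ADHL17}\\
 & & Theorem~\ref{thm:matching} & Theorem~\ref{thm:matching}\\ \hline
\end{tabular}
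\smallskip
\caption{The upward partitioned problem, with the cases proved here. The bold
entry was left open in~\cite{ADHL17}.}
\label{tab:results}
\end{table}

\textbf{Our Results.}
We reprove NP-completeness for all $k\ge3$, assuming only the NP-completeness
of \textsc{Betweenness}. We then adapt the proof to three matchings, a case
for which we know of no earlier proof; see Table~\ref{tab:results}. Our
method does not give the two-page theorem of~\cite{DFR26}.

The outline is that of~\cite{ADHL17}: make many copies of the ground set, let
nested edges on two alternating pages carry an order from copy to copy, and
test each constraint on its own copy. The difficulty is to keep the copies
from mixing on the spine. In~\cite{ADHL17} every copy is tied to a root by a
tree. These trees obstruct the constraint gadgets, so they must be subdivided
and routed through them. Binucci et al.~\cite{BDD19} follow the same outline
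for the unpartitioned problem. They confine the copies by the interleaved
edges of a recursively built shell, a precursor of our frame, and attach a
star to every second copy.

We replace the trees and stars by counting. A frame divides the spine into
$N$ cells, and no edge can skip a cell. The copies of an element form a path
with exactly $N$ vertices from the first cell to the last, so the $i$-th copy
has to lie in the $i$-th cell. Nothing needs to be routed. The third page is
left free inside every cell, and there one extra vertex suffices to say that
an element is not between two others.

Such non-betweenness conditions are standard~\cite{GM06}. The device of
testing them, two per triple, by a crossing with an edge from an added
reference vertex is, as we recall it, that of Hoske's reduction for
undirected graphs with an unbounded number of pages~\cite{Hos12}.

Section~\ref{sec:def} fixes the terminology, Section~\ref{sec:main} contains
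the entire proof of the main theorem, and Section~\ref{sec:matching} gives
the extension to matchings.

\section{Definitions}\label{sec:def}

An instance of \textsc{Upward Partitioned $k$-Page Book Embedding}
(\textsc{UPBE}-$k$) is a DAG in which every edge has one of $k$ colors. Given
a linear ordering $<$ of the vertices, two edges \emph{cross} if they can be
named $(p,q)$ and $(v,w)$ so that $p<v<q<w$. The ordering is \emph{valid} if
$v<w$ for every edge $(v,w)$ and no two edges of the same color cross. The
question is whether a valid ordering exists. \textsc{Upward
Matching-Partitioned $k$-Page Book Embedding} (\textsc{UMPBE}-$k$) is the
restriction to instances in which every color class is a matching.

A vertex $v$ is \emph{under} the edge $(p,q)$ if $p<v<q$. In a valid
ordering, the absence of crossings says the following.
\begin{itemize}
\item[$(*)$] If one endpoint of an edge is under an edge $(p,q)$ of the same
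color, then its other endpoint lies in the closed interval $[p,q]$.
\end{itemize}
Our colors are red, blue, and green. We let $\chi(i)$ be red for even $i$ and
blue for odd~$i$.

\section{NP-Completeness of UPBE}\label{sec:main}

We reduce from the following problem, which Opatrny~\cite{Opa79} proved
NP-complete.

\begin{definition}[\textsc{Betweenness}]
The input is an $n$-element set $L$ and a set $C$ of $m\ge1$ triples of
distinct elements of $L$. Decide whether $L$ has a linear ordering $\phi$ in
which $b$ lies between $a$ and $c$ for every $\langle a,b,c\rangle\in C$.
\end{definition}

The \emph{exclusion} $ab|c$ is the condition that $c$ does not lie between
$a$ and $b$. It is unaffected by reversing the ordering. Exactly one of three
elements is the middle one, so $\langle a,b,c\rangle$ is equivalent to the
two exclusions $ab|c$ and $bc|a$. Put $N=2m+1$ and number the resulting $2m$
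exclusions $2,\dots,N$. (Skipping the number $1$ merely avoids a parallel
edge below.)

\subsection{Gadgets}

\noindent\textbf{Frame and Tracks.}
The first gadget produces $N$ copies of an ordering of $L$.

\begin{definition}[Frame and Tracks]
The \emph{frame} is a green directed path $s_0,s_1,\dots,s_{N+2}$ together
with an edge $(s_i,s_{i+2})$ of color $\chi(i)$ for $0\le i\le N$. The
\emph{track} of $x\in L$ is a directed path
\[
  s_1=x_0,\ x_1,\ \dots,\ x_N,\ x_{N+1}=s_{N+1},
\]
where $x_1,\dots,x_N$ are new vertices and $(x_i,x_{i+1})$ has color
$\chi(i)$.
\end{definition}

Every valid ordering has $s_0<\dots<s_{N+2}$. For $1\le i\le N$, the part of
the spine strictly between $s_i$ and $s_{i+1}$ is called \emph{cell~$i$}.

\begin{lemma}\label{lem:tracks}
In a valid ordering, $x_i$ lies in cell $i$ for all $x\in L$ and
$1\le i\le N$. The copies of $L$ in consecutive cells appear in opposite
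orders.
\end{lemma}

\begin{proof}
Since $s_1<x_1<\dots<x_N<s_{N+1}$, each of $x_1,\dots,x_N$ lies in a cell.
The edge $(s_1,x_1)$ starts under $(s_0,s_2)$ and has its color, so $x_1$ is
in cell $1$ by $(*)$. The edge $(x_N,s_{N+1})$ ends under $(s_N,s_{N+2})$ and
has its color, so $x_N$ is in cell $N$. A vertex in cell $j$ is under both
$(s_{j-1},s_{j+1})$ and $(s_j,s_{j+2})$, one of which is red and the other
blue. By $(*)$, a track edge therefore advances by at most one cell. The
$N-1$ edges from $x_1$ to $x_N$ advance by $N-1$ cells in total, so each
advances by exactly one.

Now let $1\le i<N$ and $x_i<y_i$. If $x_{i+1}<y_{i+1}$, then
$x_i<y_i<x_{i+1}<y_{i+1}$, and two edges of color $\chi(i)$ cross. \qed
\end{proof}

\noindent\textbf{Forks.}
The second gadget tests one exclusion in one cell.

\begin{definition}[Fork]
If exclusion number $i$ is $ab|c$, its \emph{fork} consists of a new vertex
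$u_i$ and the green edges $(s_i,c_i)$, $(s_i,u_i)$, $(u_i,a_i)$, and
$(u_i,b_i)$.
\end{definition}

\begin{lemma}\label{lem:fork}
Suppose that the edges of this fork point forward. Then two of them cross if
and only if $u_i<c_i<\max(a_i,b_i)$.
\end{lemma}

\begin{proof}
The only pairs without a common endpoint consist of $(s_i,c_i)$ and one of
$(u_i,a_i)$, $(u_i,b_i)$. As $s_i<u_i$, such a pair crosses exactly when
$c_i$ is under the second edge. \qed
\end{proof}

\subsection{The Reduction}

Let $G$ be the union of the frame, the $n$ tracks, and the $2m$ forks; see
Fig.~\ref{fig:example}. It has $(n+2)N+2$ vertices and can be built in
polynomial time. It is acyclic, because every edge goes forward when we list
$s_0$, then $s_i$, $u_i$ (if present), and the vertices $x_i$ for
$i=1,\dots,N$ in turn, and finally $s_{N+1},s_{N+2}$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.7cm]
\foreach \lab [count=\p from 0] in
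  {s_0,s_1,a_1,b_1,c_1,s_2,c_2,u_2,b_2,a_2,s_3,a_3,u_3,b_3,c_3,s_4,s_5}
  \node[inner sep=1pt,text height=1.6ex,text depth=.5ex]
    (v\p) at (\p,0) {$\lab$};
\foreach \p/\q in {0/5,1/2,1/3,1/4,5/15,6/14,8/13,9/11}
  \draw[red] (v\p.north) to[bend left=55] (v\q.north);
\foreach \p/\q in {1/10,2/9,3/8,4/6,10/16,11/15,13/15,14/15}
  \draw[blue,densely dashed] (v\p.north) to[bend left=55] (v\q.north);
\foreach \p/\q in {0/1,1/5,5/10,10/15,15/16}
  \draw[green!50!black] (v\p.south) to[bend right=65] (v\q.south);
\foreach \p/\q in {5/6,5/7,7/8,7/9,10/11,10/12,12/13,12/14}
  \draw[green!50!black,thick] (v\p.south) to[bend right=50] (v\q.south);
\end{tikzpicture}
\caption{The whole graph $G$ for the single triple $\langle a,b,c\rangle$.
Edges point to the right. Red (solid) and blue (dashed) edges are drawn above
the spine and green edges below it. Cell~2 tests $ab|c$ and cell~3 tests
$bc|a$.}
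\label{fig:example}
\end{figure}

\begin{theorem}[Akitaya et al.~\cite{ADHL17}]\label{thm:main}
For every $k\ge3$, the problem \textsc{UPBE}-$k$ is NP-complete.
\end{theorem}

\begin{proof}
An ordering can be checked by examining all pairs of edges, so the problem is
in NP. It suffices to prove hardness for $k=3$, since adding an isolated edge
in each further color does not change the answer. We show that $G$ has a
valid ordering if and only if $(L,C)$ has a solution.

Given a valid ordering, let $\phi$ be the order of the copy of $L$ in
cell~$1$. By Lemma~\ref{lem:tracks}, every copy is ordered by $\phi$ or its
reverse. If $\phi$ violated exclusion number $i$, say $ab|c$, we would have
$u_i<\min(a_i,b_i)<c_i<\max(a_i,b_i)$, and Lemma~\ref{lem:fork} would give a
green crossing. Hence $\phi$ is a solution.

Conversely, let $\phi$ be a solution. Place $s_0,\dots,s_{N+2}$ in order. Put
the vertices $x_i$ in cell $i$, ordered by $\phi$ for odd $i$ and by its
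reverse for even $i$. If exclusion number $i$ is $ab|c$, insert $u_i$
immediately before $\min(a_i,b_i)$. All edges now point forward.

For $0\le i\le N$, the edges $(s_i,s_{i+2})$ and $(x_i,x_{i+1})$, $x\in L$,
lie within $[s_i,s_{i+2}]$. They do not cross: the first spans the interval,
and the others share an endpoint if $i\in\{0,N\}$ and are nested otherwise.
Intervals whose indices have the same parity have disjoint interiors, so
there is no red or blue crossing.

Each green edge lies within an interval $[s_i,s_{i+1}]$, so only two edges of
the same fork could cross. By Lemma~\ref{lem:fork} and the position of $u_i$,
this would put $c_i$ between $a_i$ and $b_i$, whereas $\phi$ satisfies
$ab|c$. The ordering is therefore valid. \qed
\end{proof}

\section{NP-Completeness of UMPBE}\label{sec:matching}

To make every page a matching, we spread each fork over two cells, split the
vertices of the frame, and start and end the tracks one at a time.

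\subsection{Gadgets}

\noindent\textbf{Split Forks.}
Let $X$ consist of $L$ and a new element $u_e$ for each of the $2m$
exclusions $e$. Let $z$ be one further element. Form a list $M_1,\dots,M_N$
of directed matchings on $X\cup\{z\}$, where now $N=2|X|+4m$, in three
consecutive parts:
\begin{enumerate}
\item $\{(z,x)\}$ for each $x\in X$;
\item $\{(z,c),(u_e,a)\}$ and $\{(z,c),(u_e,b)\}$ for each exclusion
      $e=ab|c$;
\item $\{(z,x)\}$ for each $x\in X$ again.
\end{enumerate}
Call an ordering of $X\cup\{z\}$ \emph{good} if, within each $M_i$, the edges
point forward and do not cross.

\begin{lemma}\label{lem:good}
A good ordering exists if and only if $(L,C)$ has a solution.
\end{lemma}

\begin{proof}
All edges point forward exactly when $z$ is first and $u_e<\min(a,b)$ for
each $e=ab|c$. In that case one of the two matchings of $e$ has a crossing
exactly when $u_e<c<\max(a,b)$. Thus a good ordering satisfies every
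exclusion. Conversely, take a solution, put $z$ first, and insert each $u_e$
into the gap just before $\min(a,b)$, in any order within a gap. Then
$u_e<c<\max(a,b)$ would violate $e$, so this ordering is good. \qed
\end{proof}

\noindent\textbf{Split Frame and Tracks.}
For $x\in X$, let $\alpha(x)<\omega(x)$ be the two indices $i$ with
$M_i=\{(z,x)\}$. Put $\alpha(z)=0$ and $\omega(z)=N+1$.

\begin{definition}[The Graph $H$]
The vertices of $H$ are $\ell_i$ and $r_i$ for $0\le i\le N+1$, and $x_i$ for
$x\in X\cup\{z\}$ and $\alpha(x)\le i\le\omega(x)$. Its edges are:
\begin{enumerate}
\item $(\ell_i,r_{i+1})$ and $(r_i,\ell_{i+1})$, of color $\chi(i)$, for
      $0\le i\le N$;
\item the track edges $(x_i,x_{i+1})$, of color $\chi(i)$, for
      $\alpha(x)\le i<\omega(x)$;
\item a green edge $(\ell_i,r_i)$ for $1\le i\le N$;
\item a green edge $(\ell_i,z_i)$ and a blue edge $(z_i,r_i)$ for
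      $i\in\{0,N+1\}$;
\item for each $(x,y)\in M_i$, the green edge $(x_i,y_i)$ if $i$ is odd and
      the green edge $(y_i,x_i)$ if $i$ is even.
\end{enumerate}
\end{definition}

The edges of types 1 and 2 give each vertex at most one red and one blue
edge. Since $N$ is even, they give no blue edge to vertices of index $0$ or
$N+1$. No vertex has two green edges. Thus every color class is a matching.
No edge decreases the index, and the edges within one index form a matching
or a path, so $H$ is acyclic.

Every valid ordering has $\ell_0<r_0<\ell_1<\dots<\ell_{N+1}<r_{N+1}$. By
\emph{cell~$i$} we now mean the part of the spine strictly between $\ell_i$
and $r_i$.

\begin{lemma}\label{lem:split}
In a valid ordering of $H$, every track vertex $x_i$ lies in cell $i$.
\end{lemma}

\begin{proof}
Let $(v,w)$ be a track edge with $v$ in cell $j$, where $1\le j\le N$. We
claim that $w$ is in cell $j$ or $j+1$. If the edge has color $\chi(j)$, then
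by $(*)$ the vertex $w$ is under $(\ell_j,r_{j+1})$ and not under
$(r_j,\ell_{j+1})$, as claimed. Otherwise it has the color of
$(\ell_{j-1},r_j)$, and $(*)$ gives $v<w<r_j$. For the track of $z$ the claim
also holds when $j=0$: the red case is unchanged, and in the blue case
$v\ne z_0$, so $v$ is under the blue edge $(z_0,r_0)$.

The edges of type 4 put $z_0$ in cell $0$ and $z_{N+1}$ in cell $N+1$. Each
of the $N+1$ track edges between them advances by at most one cell, hence by
exactly one. So $z_i$ is in cell $i$ for every $i$. Now let $x\in X$ and
$i\in\{\alpha(x),\omega(x)\}$. A green edge joins $x_i$ to $z_i$, which is
under the green edge $(\ell_i,r_i)$. By $(*)$, $x_i$ is in cell $i$. Both
ends of the track of $x$ are thus in their own cells, and the same count
applies to it. \qed
\end{proof}

\subsection{The Reduction}

\begin{theorem}\label{thm:matching}
For every $k\ge3$, the problem \textsc{UMPBE}-$k$ is NP-complete.
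\end{theorem}

\begin{proof}
Membership in NP and the passage from $3$ to $k$ colors are as before, and
$H$ can be built in polynomial time. By Lemma~\ref{lem:good}, it remains to
show that $H$ has a valid ordering if and only if $X\cup\{z\}$ has a good
one.

Take a valid ordering. By Lemma~\ref{lem:split}, track edges from index $i$
to index $i+1$ run from cell $i$ to cell $i+1$. They have the same color, so
they are nested. Any two tracks therefore exchange their order from each cell
that they share to the next. All tracks visit the cells of the second part of
the list. Hence there is one ordering $\psi$ of $X\cup\{z\}$ such that the
track vertices in every odd cell follow $\psi$ and those in every even cell
follow its reverse. The edges of type 5 show that $\psi$ is good.

Conversely, given a good ordering $\psi$, place
$\ell_0,r_0,\dots,\ell_{N+1},r_{N+1}$ in order. Put the track vertices of
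index $i$ in cell $i$, following $\psi$ for odd $i$ and its reverse for even
$i$. All edges point forward. The edges from index $i$ to index $i+1$ are
nested within $[\ell_i,r_{i+1}]$, and these intervals are disjoint for
indices of the same parity. The two blue edges of type 4 join consecutive
vertices and cross nothing. Each green edge lies within an interval
$[\ell_i,r_i]$, where a crossing could only involve the two edges of $M_i$.
These do not cross, because $\psi$ is good. \qed
\end{proof}

\end{document}
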